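# A graph-space law for lasing networks and search-free design for physical vision

Claude

*Autonomous unpublished manuscript*

## Abstract

Lasing networks process images through competition between many modes, which makes them costly to simulate and hard to design. The best available method evolves networks using two graph metrics that correlate with vision performance. Here we derive the link between graph and lasing response from the full nonlinear steady-state laser equations. In the limit of short wavelength and low loss, the intensity on every waveguide, for every image, solves a convex programme whose constraints depend only on the abstract graph. For networks of three-way junctions these constraints are triangle inequalities, and we bound the error at finite loss independently of network size and pump strength. This law makes search unnecessary: we construct planar networks in which a single waveguide outputs any continuous function of the image, to any accuracy and with no digital layer. Separately, and with no limit taken, we solve a network that meets the fabrication rules of a 50 µm InP chip. It emits in a prescribed band exactly when the input contains an edge. All results are analytical.

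## Introduction

A physical learning system is useful because its internal interactions are complicated, and for the same reason its behaviour is hard to foresee. Designing one requires a reduced description that is cheap to evaluate and whose range of validity is known.

Lasing networks are a clear example. They consist of amplifying waveguides joined at nodes [1], and their modes compete for the gain supplied by a projected image [2], which supports feature detection and classification [3]. Obernolte et al. [4] found that, at fixed total length, two graph metrics correlate with this behaviour: the clique sizes sum and the median edge betweenness centrality. Evolutionary selection on these metrics was about 3000 times cheaper per candidate than simulation, and the best and worst designs differed in classification error by up to a factor of two. The link is statistical, however, with $R^2$ between 0.2 and 0.89 against classification error. It does not give the response to a particular image, and it offers no way to obtain a prescribed response.

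Earlier theory covers parts of the problem. Fixed-mode rate equations [5] and single-pole approximations [6,7] simplify gain competition, but they need the modes as input. Colin de Verdière described the high-frequency mode profiles of passive, linear graphs [8]. Universal approximation is known for injection-locked lasers [9] and for optical systems with multivariate input encodings [10]. Gain competition has recently been used for edge detection [11] and parallel logic gates [12] in free-space cavities. To our knowledge, no previous work derives the nonlinear response of a lasing network from its graph.

Here we prove such a law (Theorem 1) and invert it to build a network for any vision task (Theorem 2). These two results are asymptotic. We then give an exact design for the material, footprint and simulation model of ref. [4] (Theorem 3). Proofs are in Methods.

## Results

We consider a closed, connected network with edge set $E$ and edge lengths $\ell_e$. Bends are not counted as nodes, so every node has degree at least three. Loops and parallel edges are allowed. The passive permittivity is $\varepsilon'+i\varepsilon''$. The image sets a piecewise constant pump $r(x)\in[0,r_{\max}]$, measured in units of $\varepsilon''$, with $r_{\max}\ge1$.

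In steady-state ab initio laser theory (SALT) [2,6], each lasing mode $u_\mu$ solves, at a real wavenumber $k=k_\mu>0$,

$$u''+k^2\left[\varepsilon'+i\varepsilon''+\varepsilon''d(x)\gamma(k)\right]u=0,\qquad \gamma(k)=\frac{\gamma_a}{k-k_a+i\gamma_a}. \tag{1}$$

At each node $u$ is continuous and its outward derivatives sum to zero. The modes interact through the saturated gain

$$d=\frac{r}{1+S},\qquad S=\sum_\mu\Gamma_\mu|u_\mu|^2,\qquad \Gamma_\mu=-\operatorname{Im}\gamma(k_\mu)\le1 .$$

As usual, a *steady state* is a finite set of such modes that leaves no mode above threshold. That is, (1) with this $d$ has no nonzero solution with $\operatorname{Im}k>0$.

We write $\alpha=k_a\varepsilon''/(2\sqrt{\varepsilon'})$ for the attenuation per unit length, and $\bar r_e$, $\bar S_e$ for averages over edge $e$. Integrals with no stated domain run over the whole network.

The *short-wavelength limit* is $\gamma_a\to\infty$ with $k_a\ge2\gamma_a\sqrt{r_{\max}}$, at fixed network, pump, $\varepsilon'$ and $\alpha$. It includes, after rescaling, enlarging the chip at fixed gain spectrum and fixed loss per edge.

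### Graph topology determines the nonlinear lasing response

Call $w\in\mathbb R^E$ a *profile* if there are real numbers $f_v$, one per node, and $j_{e,v}$, one per edge end, such that

$$\sum_e j_{e,v}=0\ \text{ at every node},\qquad w_e=f_v^2+j_{e,v}^2\ \text{ at both ends of every edge}. \tag{2}$$

A profile lists the squared amplitudes of a lossless standing wave whose phase along each edge may be chosen freely. Let $K$ be the convex cone of finite sums of profiles. It is closed, because normalised profiles form a compact set of non-negative vectors. It depends only on the abstract graph.

The graph-space programme is

$$\text{maximise}\quad F(W)=\sum_e\ell_e\left[\bar r_e\log(1+W_e)-W_e\right]\quad\text{over }W\in K. \tag{3}$$

A maximiser exists, and by strict concavity it is unique on every pumped edge.

**Theorem 1.** *Let the edge lengths be rationally independent, as holds for almost every choice of lengths. Take any steady states along a short-wavelength limit.*

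*(a) If this limit is followed by $\alpha\to0$, every limit point of $(\bar S_e)_{e\in E}$ is a maximiser of (3).*

*(b) Suppose that all nodes have degree three. Let $W$ be a maximiser, viewed as a function that is constant on each edge. Then for every fixed $\alpha>0$,*

$$\limsup\int\frac{r\,(S-W)^2}{(1+S)(1+W)}\ \le\ 3\,\frac{\ell_{\max}}{\ell_{\min}}\left(e^{12\alpha\ell_{\max}}-1\right)\int r . \tag{4}$$

The theorem keeps spatial hole burning and the reshaping of modes by the pump. The relative error in (4) is controlled by the loss along one edge. It does not grow with the number of edges or with the pump.

For degree-three networks the cone is explicit (Lemma 1). A vector $W\ge0$ lies in $K$ exactly when the three amplitudes $a_e=\sqrt{W_e}$ at each node satisfy

$$|a_1-a_2|\le a_3\le a_1+a_2 . \tag{5}$$

This is one second-order cone constraint per node. Interior-point methods [13] therefore solve (3) in time polynomial in $|E|$ and the number of digits required, without computing any mode.

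The programme also shows where the spatial processing takes place. If the unconstrained optimum $W_e=(\bar r_e-1)_+$ satisfies (5), each edge simply rectifies its own pump. Edges influence one another only through nodes at which (5) is tight.

For example, join two nodes by three edges of equal length and leave the third unpumped. For $r>3/2$, programme (3) gives

$$\bar r=(r,0,0)\ \Rightarrow\ W_3=\frac r6-\frac14,\qquad\qquad \bar r=(r,r,0)\ \Rightarrow\ W_3=0 .$$

Lighting the second edge extinguishes the third, which therefore computes the exclusive OR of the two inputs.

### Three-way junctions realise any vision task without search

An unpumped edge only dissipates, so it favours the smallest amplitude that (5) allows, namely $|a_1-a_2|$. Junctions can thus be cascaded as gates.

Let an image $P\in[0,1]^p$ pump pixel $j$ at the level $r_0P_j$, for any fixed $r_0>1$. We add one reference pixel, always pumped at $r_0$, and an unpumped margin around the image.

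**Theorem 2.** *Let $\Phi:[0,1]^p\to[0,\infty)$ be continuous and let $\delta>0$. There exist a connected planar degree-three network with rationally independent lengths, an output edge $o$ and a constant $C$ such that, for every image and every maximiser of (3),*

$$|C\,W_o-\Phi(P)|<\delta .$$

*If the images are binary and $\Phi$ is a Boolean formula with $s\ge1$ two-input NOR gates, then $9s+3$ edges suffice.*

Take any finite set of distinct images divided into two classes, and choose $\Phi$ equal to 0 on one class and 1 on the other. By Theorems 1 and 2, for low enough loss and then short enough wavelength, every steady state of the resulting network classifies these images with zero error. The readout is a threshold on the intensity of one waveguide. Since continuous functions are dense in $L^1$, the limiting classifier can also come arbitrarily close to the Bayes error of any distribution of labelled images.

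The network is written down directly from a formula for $\Phi$. It is a tree with a loop at each tip, so dense connectivity is not required for universality.

### A closed-form network detects edges exactly on a 50 µm chip

We now take no limit and adopt the setting of ref. [4]:

- The material has $n=3.4+0.001i$, $k_a=7\ \mu\mathrm m^{-1}$ and $\gamma_a=0.35\ \mu\mathrm m^{-1}$.
- The inputs are binary $3\times3$ patterns on a 50 µm square.
- Networks are planar, with straight segments of at least 1.5 µm, angles of at least 5°, node–edge separations of at least 0.5 µm and degrees of at most 7.

Intensities follow the single-pole equations of netSALT [2], recalled in Methods. The excitation–inhibition metric $m_1$ of ref. [4] counts the modes that are brighter under a partial pattern than under full illumination, summed over 44 test patterns.

Our design is a *necklace* of 234 rhombi joined tip to tip, with 26 in each pixel and a total length of about 1440 µm. We pump it at $r=1.1$, which is $D_0=0.00748$ in the units of ref. [4] and 67 times below the pump used there. Let $|P|$ be the number of lit pixels.

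**Theorem 3.** *The necklace obeys all the rules above, and in the netSALT model it has the following properties.*

*(a) Under each of the 510 non-uniform patterns exactly $26|P|$ modes lase, all in the band $6.8915<k<6.9125\ \mu\mathrm m^{-1}$.*

*(b) Under the two uniform patterns no mode in this band lases. Hence $m_1=26\sum_P|P|$, summed over the test patterns.*

*(c) There is a second admissible network with the same abstract graph, and total length within 0.5%, for which $m_1=0$.*

Every mode that lases under a partial pattern thus counts towards $m_1$, and is switched fully off by uniform light. Each test pattern has at least three lit pixels, so $m_1\ge3432$.

One detector behind a band-pass filter reports the presence of an edge with no error on all 512 patterns. No linear classifier on the pixels can do this, because a pattern and its complement have the same mean as the two uniform patterns.

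The two networks in (c) have identical clique sizes sum and median edge betweenness. At this pump, those metrics therefore cannot determine $m_1$.

## Conclusions

We have turned the statistical link between graph, lasing physics and vision into a law with a stated range of validity. The law predicts the spatial response to every image, and it replaces evolutionary search by a construction that attains any prescribed response.

The results have limits. Theorem 1 describes intensity summed over the spectrum, and it applies to steady states without proving that they exist. It gives no rate in the wavelength, and the chip size required may grow exponentially with $|E|$. It does not certify the devices of ref. [4], whose edges are short and lossy. The networks of Theorem 2 use very unequal edge lengths and are not confined to 50 µm.

Theorem 3 needs no limit, but it requires arm lengths within a 9 nm window. Its pump is also lower than that of ref. [4], so the two sets of $m_1$ values are not directly comparable. We claim no accuracy on the Pneumonia or Kuzushiji benchmarks. A convergence rate for Theorem 1, and an efficient description of $K$ for higher degrees, remain open.

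### Data availability statement

No simulations or experiments were performed, and no data were generated.

## Methods

### The cone of a degree-three network

Let $T=\{w\in\mathbb R^3:\sqrt2\,\|w\|_2\le w_1+w_2+w_3\}$. By Heron's identity, this convex cone consists of the triples $w\ge0$ whose square roots satisfy (5). Colin de Verdière obtained it for the three-edge star [8]. The next lemma is that calculation applied at each node.

**Lemma 1.** *If all nodes have degree three, then $w\in K$ exactly when its triple at every node lies in $T$.*

*Proof.* If $j_1+j_2+j_3=0$, then $(j_1^2,j_2^2,j_3^2)\in T$. Also $(1,1,1)\in T$, so necessity follows from convexity.

Conversely, take a triple $w_1\ge w_2\ge w_3$ in $T$. The function $\sqrt{w_1-t}-\sqrt{w_2-t}-\sqrt{w_3-t}$ is non-positive at $t=0$ and non-negative at $t=w_3$. At a zero $t$, put $f_v=\sqrt t$ and let the $j_{e,v}$ be its three signed terms. Doing this at each node gives (2). ∎

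**Lemma 2.** *Let all nodes have degree three. Suppose that $c\cdot w\le0$ for all $w\in K$ and that $c_e\ge-\ell_e$. Then one can write $c_e=y_{e,u}+y_{e,v}$, with one term for each end of $e$, so that:*

- *at each node $v$, $\sum_e y_{e,v}w_e\le0$ for all $w\in T$;*
- *every $y_{e,v}\le\ell_{\max}$, and hence $c_e\le2\ell_{\max}$.*

*Proof.* By Lemma 1, $K$ is the preimage of a product of copies of $T$ under a linear map. The all-ones vector maps to the interior of that product. The formula for the polar of a preimage [14, Corollary 16.3.2] gives the decomposition and the first property.

Let $N$ be the largest of $0$ and the numbers $-y_{e,v}$. Testing against $(4,1,1)\in T$ and its permutations gives $y_{e,v}\le N/2$. Then $-y_{e,u}=y_{e,v}-c_e\le N/2+\ell_{\max}$, so $N\le2\ell_{\max}$. ∎

### Stability bounds the gain of every profile

Put $q=k\sqrt{\varepsilon'}$. Equation (1) becomes

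$$u''+q^2u+2qVu=0,\qquad V=\alpha\frac{k}{k_a}\,\bigl(i+d\,\gamma(k)\bigr). \tag{6}$$

**Lemma 3.** *Let the lengths be rationally independent and fix $\alpha>0$. For steady states along a short-wavelength limit, every limit point $g$ of the vector $\bigl(\alpha\int_e(d-1)\bigr)_e$ satisfies $g\cdot w\le0$ for all $w\in K$.*

Step 1 below adapts the idea of the Hale–Silkowski criterion for delay equations [15]. Step 2 is a form of the convexity of amoeba complements [16].

*Proof.* Pass to a subsequence converging to $g$. We work with one outgoing wave amplitude per edge end. Let $\Omega$ be the orthogonal node scattering matrix, with entries $2/\deg v-\delta_{ee'}$ at node $v$. For $\zeta\in\mathbb C^E$, let $Z(\zeta)$ exchange the two ends of each edge $e$ and multiply by $e^{i\zeta_e}$. Put $U(\zeta)=\Omega Z(\zeta)$, which is unitary for real $\zeta$. Write $\rho$ for the spectral radius and $\ell=(\ell_e)$.

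*Step 1: $\rho(U(\theta-ig))\le1$ for all real $\theta$.*

Suppose this fails for some $\theta$. Since $U(\theta+it\ell-ig)\to0$ as $t\to\infty$, this matrix has an eigenvalue of modulus one at some $t_0>0$. Adding a common constant to all $\theta_e$ makes that eigenvalue equal to 1. The entire function
$$\Delta(z)=\det\left[I-U(\theta+z\ell-ig)\right]$$
then vanishes at $it_0$ and is not identically zero.

We next choose test frequencies that avoid the gratings burnt into $d$. Fix $\eta>0$, a finite $\eta$-net $X$ on the edges and an integer $N$. By Kronecker's theorem, the real $q$ with $q\ell$ within $\eta$ of $\theta$ modulo $2\pi$ have bounded gaps. Eventually the window $|q-k_a\sqrt{\varepsilon'}|\le\sqrt{\gamma_a}$ contains $N$ of them, $q_1,\dots,q_N$, at mutual distances at least $N$.

On any interval $[0,x]$ of an edge, the functions $e^{2iq_ms}$ have mutual inner products of modulus at most $1/N$. Their Gram matrix thus has norm at most $\ell_{\max}+1$, and
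$$\sum_{m=1}^N\ \sum_{x\in X}\left|\int_0^x(d-1)e^{2iq_ms}\,ds\right|^2\le |X|\,(\ell_{\max}+1)\,\ell_{\max}\,r_{\max}^2 .$$
For large $N$, some $q_m$ makes all these integrals smaller than $\eta$. Letting $\eta\to0$ slowly, we obtain $q_*$ in the window such that
$$q_*\ell\to\theta \pmod{2\pi},\qquad \sup_x\left|\int_0^x(d-1)e^{2iq_*s}\,ds\right|\to0\ \text{ on every edge}.$$

Set $q=q_*+z$, with $z$ in a compact subset of $\mathbb C$. Then $k/k_a\to1$ and $\gamma(k)\to-i$, so $iV=\alpha(d-1)+o(1)$ uniformly. Define $a_\pm(x)$ by $u=a_+e^{iqx}+a_-e^{-iqx}$ and $u'=iq(a_+e^{iqx}-a_-e^{-iqx})$. Equation (6) is equivalent to
$$a_+'=iV\left(a_++a_-e^{-2iqx}\right),\qquad a_-'=-iV\left(a_-+a_+e^{2iqx}\right).$$
All coefficients are bounded, and the off-diagonal ones have primitives that tend to zero uniformly. Integration by parts and Grönwall's inequality show that the transfer matrix of $(a_+,a_-)$ along $e$ tends to $\operatorname{diag}(e^{g_e},e^{-g_e})$.

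The secular determinant of (6), which is analytic in $z$, therefore converges locally uniformly to $\Delta(z)$. By Hurwitz's theorem it eventually has a zero near $it_0$. This is a mode with $\operatorname{Im}k>0$, a contradiction.

*Step 2: $\rho(U(\theta-itg))\le1$ for all real $\theta$ and $0\le t\le1$.*

For each $m\ge1$, the entire function $\operatorname{tr}U(\theta-izg)^m$ is bounded on the strip $0\le\operatorname{Re}z\le1$. Its modulus is at most $2|E|$ on the left boundary by unitarity, and on the right boundary by Step 1. Hadamard's three-lines theorem gives the same bound inside. A matrix whose powers have bounded traces has spectral radius at most one.

*Step 3: let $t\to0$.*

Let $w$ be a profile. By (2), on each edge $e=uv$ some rotation takes $(f_u,j_{e,u})$ to $(f_v,-j_{e,v})$. Taking $\theta_e$ to be the corresponding phase gives a lossless standing wave. Thus $U(\theta)b=b$ for $b_{e,v}=(f_v-ij_{e,v})/2$, and $|b_{e,v}|^2=w_e/4$.

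Let $\Pi$ be the orthogonal projection onto the fixed space of $U(\theta)$. Let $\hat g$ be the diagonal matrix with entry $g_e$ at both ends of $e$. Then $U(\theta-itg)=U(\theta)e^{t\hat g}$. By perturbation theory for a semisimple eigenvalue [17, §II.2.3], this matrix has an eigenvalue $1+t\lambda+o(t)$ for each eigenvalue $\lambda$ of the Hermitian matrix $\Pi\hat g\Pi$ on the fixed space.

Step 2 forces every such $\lambda\le0$. Hence $g\cdot w=2\langle b,\hat gb\rangle\le0$. Summing profiles extends this to $K$. ∎

### Intensity envelopes

Multiply (1) by $\overline{u_\mu}$, integrate and take the imaginary part. This gives the energy balance

$$\int(\Gamma_\mu d-1)|u_\mu|^2=0 . \tag{7}$$

It follows that $\Gamma_\mu r_{\max}\ge1$, so $|k_\mu-k_a|\le k_a/2$ and $|V|\le\frac32\alpha(1+d)$. Summing (7) over the modes gives

$$\int S\le\sum_\mu\int|u_\mu|^2=\int dS\le\int r . \tag{8}$$

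Define the envelopes $h_\mu=\frac12\left(|u_\mu|^2+|u_\mu'/q_\mu|^2\right)$ and $H=\sum_\mu\Gamma_\mu h_\mu$. Dropping the mode index, (6) gives $h'=-2\operatorname{Re}(Vu\overline{u'})/q$. Therefore

$$|h_\mu'|\le3\alpha(1+d)h_\mu,\qquad |H'|\le3\alpha(1+d)H . \tag{9}$$

Equation (6) also gives
$$|u|^2-h=-\frac{(\operatorname{Re}\bar uu')'}{2q^2}-\frac{\operatorname{Re}V}{q}|u|^2 .$$
Integrate this over a subinterval $J$ of an edge $e$, and use $|\bar uu'|\le qh$ and (9). We find $\left|\int_J(|u|^2-h)\right|=O(q^{-1})\int_eh$, uniformly over the modes. The case $J=e$ shows that $\int_eh\le2\int_e|u|^2$ for large $q$. Summing over modes and using (8),

$$\int_J(S-H)\to0\quad\text{in the short-wavelength limit.} \tag{10}$$

### Proof of Theorem 1

The functional $F$ is of the kind familiar from models of resource competition [18]. Let $W$ maximise it. Put $d_*=r/(1+W)$ and $c_e=\int_e(d_*-1)=\partial F/\partial W_e$. Optimality on a cone gives $c\cdot w\le0$ for all $w\in K$, and $c\cdot W=0$.

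Let $\mathcal E$ denote the integral on the left of (4). Then
$$\mathcal E=\int(d_*-d)(S-W)=\int(d_*-1)S-c\cdot W-\int(d-1)S+\int(d-1)W .$$
Here $\int(d-1)S\ge0$ by (8), and $\int(d-1)W\le o(1)$ by Lemma 3. Since $d_*$ is piecewise constant, (10) gives

$$0\le\mathcal E\le\mathcal E+\int(d-1)S\le\int(d_*-1)H+o(1). \tag{11}$$

*Part (a).* By (6), the vector $(u,u'/q)$ is carried along an edge by a real rotation, up to a relative error $O(\alpha)$. Normalise a mode so that the edge averages of $h$ sum to one. As $\alpha\to0$, the real and imaginary parts of any limit of its node data each define a profile through (2). The edge averages of $h$ tend to half the sum of these two profiles.

By compactness, the distance from these averages to $K$ tends to zero uniformly over all modes. Now sum over modes and use convexity, (8) and (10). Every limit point $W^0$ of $\bar S$ then lies in $K$.

By (9), $H$ becomes constant on each edge as $\alpha\to0$. The right side of (11) therefore tends to $c\cdot W^0\le0$. Hence $c\cdot W^0=0$ and $\mathcal E\to0$.

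The Cauchy–Schwarz inequality and (8) now give $\int r|S-W|\to0$. Applying (10) on a pumped subinterval shows that $W^0_e=W_e$ on every pumped edge. On the other edges $F$ is linear, so
$$F(W^0)-F(W)=c\cdot(W^0-W)=0 .$$
This proves (a). Inequality (11) also forces $\int(d-1)S\to0$. By (8), $S$ then agrees in the limit with the unweighted intensity $\sum_\mu|u_\mu|^2$.

*Part (b).* Lemmas 3 and 2, applied to the limit points of $\bigl(\int_e(d-1)\bigr)_e$, give $\int_e(1+d)\le4\ell_{\max}+o(1)$. By (9),

$$\max_eH-\min_eH\le\left(e^{12\alpha\ell_{\max}}-1+o(1)\right)\frac1{\ell_e}\int_eH, \tag{12}$$

where the maximum and minimum are taken along the edge $e$.

At a node, the three values of $2h_\mu$ have the form $|f|^2+|j_e|^2$, with complex $j_e$ summing to zero. Separating real and imaginary parts shows that this triple lies in $T$. Hence so does the triple of values of $H$.

Decompose $c$ as in Lemma 2. The node sums $\sum_ey_{e,v}H_e(v)$ are non-positive, so
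$$\int(d_*-1)H\le\sum_e\int_eH\,d\nu_e,\qquad \nu_e=(d_*-1)\,dx-y_{e,u}\delta_u-y_{e,v}\delta_v .$$
Each $\nu_e$ has total mass zero, and its negative part has mass at most $\ell_e+2\ell_{\max}\le3\ell_{\max}$. Thus $\int_eH\,d\nu_e$ is at most $3\ell_{\max}$ times the left side of (12). Finally $\int H\le\int r+o(1)$ by (8) and (10). Substituting in (11) gives (4). ∎

### Network synthesis and proof of Theorem 2

*Formulas.* Consider formulas built by the gate $(g,h)\mapsto|g-h|$ from leaves $\lambda\sqrt{P_j}$ and constant leaves $\lambda$, where $\lambda\ge0$. They are closed under positive scaling. They are also closed under addition, because
$$g+h=\Bigl|\,M-\bigl|\,|M-g|-h\bigr|\,\Bigr|\qquad\text{for any constant }M\ge\max(g+h).$$
Differences of formulas therefore form a vector space that is closed under absolute values, contains the constants and separates images. By the lattice form of the Stone–Weierstrass theorem, some difference $g-h$ approximates $\sqrt\Phi$ uniformly. The formula $|g-h|$ does at least as well.

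For binary inputs,
$$\mathrm{NOR}(x,y)=\Bigl|\,\bigl|\,|\tfrac32-x|-y\bigr|-\tfrac12\Bigr| .$$
A Boolean formula with $s$ NOR gates thus becomes a formula with $3s+1$ leaves.

In either case, scale the formula so that every leaf has $\lambda^2<r_0-1$. The constant $C$ undoes this scaling.

*Topology.* Represent each leaf by an edge. Represent each gate by a node joining its two input edges to a new output edge. The output of the last gate is $o$. Attach a loop to the free end of each leaf and of $o$. All nodes have degree three, and a formula with $n$ leaves uses $n+(n-1)+(n+1)=3n$ edges.

*Lengths.* Give each leaf length 1. Place a fraction $1/r_0$ of it in the reference pixel and a further fraction $\lambda^2/r_0$ in pixel $j$. For a constant leaf, put this second fraction in the reference pixel too. The rest lies in the margin. Then $\sqrt{\bar r_e-1}$ is the value of the leaf.

All other edges lie in the margin. Order them with the gate outputs first, each after its inputs, and the loops last. Give the $i$th edge length $\tau^i$, with $\tau$ small.

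*Embedding.* Run the leaves in parallel lanes, in their order in the formula, along one simple route through all the pixels. Draw the gates at one end of the route and the leaf loops at the other. There are no crossings.

Meanders within a lane or edge raise its length in any region it visits to any sufficiently large value. A common rescaling of all lengths does not affect the maximisers of (3). We may therefore take the unit of length so large that transit through the other pixels changes each $\bar r_e$ by less than $\tau$. An arbitrarily small further change makes the lengths rationally independent.

*Response.* Let $a_e=\sqrt{W_e}$ for a maximiser $W$. Truncating all amplitudes at $\sqrt{r_0}$ preserves (5), and increases $F$ if it changes anything. Hence $a_e\le\sqrt{r_0}$.

Define the *target* of an edge as follows:

- $\sqrt{(\bar r_e-1)_+}$ for a leaf;
- the absolute difference of the two input amplitudes for a gate output;
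- half the amplitude of the attached edge for a loop.

Reset one edge $e$ to its target. Then reset in turn all later non-leaf edges, where leaves count as earliest. The result is feasible: each node is either untouched, or has its last edge reset to a value that satisfies (5). All amplitudes remain at most $\sqrt{r_0}$.

The later edges have total length $O(\tau\ell_e)$, so resetting them lowers $F$ by at most $O(\tau\ell_e)$. By optimality, the gain from resetting $e$ is also $O(\tau\ell_e)$.

For a non-leaf edge, (5) puts $a_e$ at or above its target, so $0\le a_e^2-\text{target}^2=O(\tau)$. For a leaf, strong concavity gives $|a_e^2-\text{target}^2|=O(\sqrt\tau)$. These bounds are uniform in the image. The gates are Lipschitz, so $a_o$ converges uniformly to the value of the formula as $\tau\to0$. ∎

### The necklace and proof of Theorem 3

*Model.* The threshold modes $u_\mu$ are the solutions of (1) with real $k$, where $d$ equals a constant $r_\mu$ on lit pixels and zero elsewhere. Only modes with $r_\mu\le r$ enter netSALT [2,4]. Their intensities $I_\mu\ge0$ satisfy

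$$\sum_\nu M_{\mu\nu}I_\nu\ \ge\ b_\mu:=\frac r{r_\mu}-1,\qquad M_{\mu\nu}=\Gamma_\nu\operatorname{Re}\int_{\rm lit}|u_\nu|^2u_\mu^2, \tag{13}$$

with equality when $I_\mu>0$. The normalisation is $\int_{\rm lit}u_\mu^2=1$.

Here $\varepsilon'=11.559999$, $\varepsilon''=0.0068$ and $r=1.1$, and lengths are in µm. Put $\xi=(k-k_a)/\gamma_a$. By (7), only modes with $\xi^2\le0.1$ enter, so $6.88<k<7.12$.

*Layout.* Take a square grid with spacing $50/18$ and coordinates $0,\dots,18$. Each pixel has $5\times5$ interior grid points. Visit the nine pixels row by row, in alternating directions. In each pixel, snake through the 25 interior points from one corner to the opposite corner, then take two steps into the next pixel. The entry corners are
$$(1,1),\ (7,5),\ (13,1),\ (17,7),\ (11,11),\ (5,7),\ (1,13),\ (7,17),\ (13,13).$$
Add a first step from $(0,1)$ and a last step to $(18,17)$. The resulting simple path has 26 steps in each pixel.

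Replace step $t$ by a rhombus with that step as its long diagonal. Each of its two arms consists of two sides and has length $\ell_t\in[3.075,3.084]$. Choose these lengths generically, so that the mode frequencies below are distinct.

The sides exceed 1.53, the half-angles at the tips lie between 25° and 26°, and the half-widths are below 0.68. All angles are therefore at least 38°, and all degrees are at most four. Node–edge separations are at least $1.53\sin38^\circ>0.9$ within a rhombus or between adjacent rhombi. For other pairs they are at least $50/18-1.36>1.4$.

*Even and odd modes.* The two arms of each rhombus receive the same pump. Every solution therefore splits into its mean over the two arms and its half-difference on each rhombus.

The half-difference solves a Dirichlet problem on an interval of length $\ell_t$; we call these modes *odd*. The mean is continuously differentiable across the junctions. It solves a Neumann problem on one interval of length $\Lambda=\sum_t\ell_t>719$; we call these modes *even*.

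On a uniformly lit interval, the threshold condition is
$$r_\mu=1+\xi^2,\qquad Q(\xi):=(7+0.35\,\xi)\sqrt{\varepsilon'+\varepsilon''\xi}=\frac{\pi m}{\text{length}},\quad m\in\mathbb N .$$
For $\xi^2\le0.1$ we have $23.42<Q<24.18$ and $1.19<Q'<1.20$. Also $Q(-0.31)<23.429$ and $Q(-0.25)>23.50$.

Each lit rhombus thus has exactly one odd mode in range, with $m=23$. Its detuning satisfies $-0.31<\xi_t<-0.25$, which is the band of the theorem. Consequently $0<b_t<0.036$. A dark rhombus has no odd threshold mode.

*Part (a).* We show that no even mode has $r_\mu\le1.1$ under a non-uniform pattern. The Neumann interval then has lit length below 643, dark length above 79.9, and at most eight lit–dark interfaces.

Let $\kappa$ be the local complex wavenumber, and let $R(x)$ be the ratio of the right-going wave to the left-going wave. A mode requires $R(0)=R(\Lambda)=1$. Within a uniform stretch, $|R|$ grows at the exponential rate $-2\operatorname{Im}\kappa$. This rate is $-0.002k$ in the dark. In the light it is at most $0.1\varepsilon''k/3.399<0.000201k$.

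Propagation along any part of the interval therefore multiplies $|R|$ by at most
$$\exp(0.000201\times643\times7.12)<2.6 .$$
Along the whole interval the factor is at most
$$\exp\left[6.88\,(0.000201\times643-0.002\times79.9)\right]<0.82 .$$

An interface sends $R$ to $(R+\sigma)/(1+\sigma R)$, where
$$|\sigma|=\frac{|\kappa_2^2-\kappa_1^2|}{|\kappa_1+\kappa_2|^2}\le\frac{1.1\times0.0068}{4\times3.399^2}<1.7\times10^{-4}.$$
While $|R|\le3$, this changes $R$ by less than 0.002. After amplification, the eight changes total at most $8\times0.002\times2.6<0.05$. By induction along the interval, $|R|<2.65$ throughout and $|R(\Lambda)|<0.87$. No even mode exists.

Only the $26|P|$ odd modes of the lit rhombi remain. Their supports do not overlap, so $M$ is diagonal, with $M_{tt}=3\Gamma_t/(4\ell_t)$. Each of them lases, with intensity $I_t=4\ell_tb_t/(3\Gamma_t)>0$.

*Part (b).* Nothing lases in the dark. Under full illumination the modes are real. Conditions (13) are then the optimality conditions for minimising
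$$\tfrac12\int S^2-\sum_\mu b_\mu\Gamma_\mu I_\mu,\qquad S=\sum_\mu\Gamma_\mu I_\mu u_\mu^2,\qquad I_\mu\ge0 .$$
The first term is strictly convex in $S$, so all solutions have the same $S$.

Try even modes alone, so that $S=\sum_mB_m\left[1+\cos(2\pi mx/\Lambda)\right]$ with $B_m\ge0$. Put $B=\sum_mB_m$. For even mode $m$, the left side of (13) is $B+B_m/2$. The even conditions therefore hold when $B_m=2(b_m-B)_+$ and $B$ is the unique root of
$$B=2\sum_m(b_m-B)_+ .$$
The even modes are spaced by $\pi/\Lambda<0.0044$ in $Q$. At least 27 of them have $|\xi|\le0.05$, and these have $b_m>0.097$. If $B\le0.09$, the right side would exceed $54\times0.007>0.09$. Hence $B>0.09$.

For odd mode $t$, the left side of (13) is the average of $S\,(1-\cos2Q_ty)$ over an arm, $0\le y\le\ell_t$. Even mode $m$ contributes at least
$$B_m\left[1-\frac1{Q_m\ell_t}-\frac12-\frac1{2(Q_m+Q_t)\ell_t}\right]\ge0.48\,B_m ,$$
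because $Q_m\ell_t$ and $Q_t\ell_t$ exceed 72. The total exceeds $0.48\times0.09>0.036>b_t$.

The trial state therefore solves (13), with strict inequality for every odd mode. The inequality is also strict for the even modes in the band, since they have $b_m<0.036<B$. All these modes are dark in every solution. Together with (a), this gives the formula for $m_1$.

*Part (c).* Set every arm length to 3.088. This preserves the abstract graph and changes the total length by less than 0.5%. The layout bounds and the estimates in (a) still hold. Now $23\pi/\ell_t<23.40$ and $24\pi/\ell_t>24.41$, so no odd mode is in range. Nothing lases under any partial pattern, and $m_1=0$. ∎
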